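\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exmps}[theorem]{Examples}
\newenvironment{examples}{\begin{exmps}\rm}{\end{exmps}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\IO}{{\mathbb O}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\ka}{{\cal A}}
\newcommand{\kb}{{\cal B}}
\newcommand{\kc}{{\cal C}}
\newcommand{\ks}{{\cal S}}
\newcommand{\kt}{{\cal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Herm}{{\rm Herm}}
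\newcommand{\re}{{\rm Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf Cubic forms of threefolds and the\\[1mm]
exceptional Jordan algebra}}

\bigskip

\bigskip

Among the cubic forms allowed on a K\"ahler threefold by the Hodge index
theorem are the determinants of hermitian $3\times3$ matrices over $\IR$,
$\IC$, $\IH$ and $\IO$. The first two are found on abelian threefolds. The
last is the norm of the exceptional Jordan algebra. Looijenga and Lunts
\cite{LL} attached semisimple Lie algebras to a K\"ahler manifold and showed
that all classical Jordan algebras arise from this construction. For the
exceptional one, whose Lie algebra is $E_7$, they obtained a smooth
six-manifold. They asked whether it too arises geometrically, and specifically
whether it does so on a Calabi--Yau threefold \cite[(4.10)]{LL}. The same
cubic defines the octonionic magical supergravity \cite{GST}, and physicists
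have searched for a threefold that carries it \cite{BF,GK}. As pointed out in
\cite{GK}, such a threefold need not be Calabi--Yau.

\bigskip

We prove that there is no such threefold, whatever its canonical bundle.

The main result (Thm.\ \ref{main}) is that neither the quaternionic nor the
octonionic determinant is the intersection form on $H^{1,1}(X,\IR)$ of a
compact K\"ahler threefold, or on $\NS(X)_\IR$ of a smooth complex projective
threefold. It follows that none of the three Lie algebras of \cite{LL} is of
type $E_7$ on a threefold, and that the six-manifolds just mentioned have no
K\"ahler structure (Cor.\ \ref{E7}). The quaternionic determinant does occur
in every positive characteristic, so the proof has to use the complex
numbers.

The idea is to compare the multiplication of cohomology classes with the
multiplication of forms at a point, where the quaternions do not fit. The
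obstacle is that harmonic forms are controlled only in $L^2$. In Prop.\
\ref{bounded} we turn this control into a pointwise bound. The argument
combines the Hahn--Banach theorem with the freedom, given by Yau's theorem, to
prescribe the volume form. Prop.\ \ref{bell} estimates a sum of products of
such bounded forms. After integration the estimate says that an intersection
number equal to $32$ is at most $31$.

\section{Preparations}

Let $X$ be a connected compact K\"ahler threefold. By $V$ we mean either
$H^{1,1}(X,\IR)$ or, if $X$ is projective, $\NS(X)_\IR$. In both cases $V$
contains the classes of all divisors and the class $h$ of some K\"ahler form
$\omega$. Curves $Z$ and divisors $D$ are irreducible unless stated otherwise.
The letter $K$ stands for constants that may change from line to line.

\begin{theorem}[\cite{Yau}]\label{CY}---
Let $\alpha$ be a K\"ahler class and $\mu$ a smooth positive volume form with
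$\int\mu=\alpha^3$. Then $\alpha$ contains a K\"ahler form $S$ with $S^3=\mu$.
\end{theorem}

Let $T$ be a closed positive $(1,1)$-current with class $\gamma$. We write
$\nu(T,x)$ for its Lelong numbers, and $\nu(T,Z)$, $\nu(T,D)$ for their
generic values along a curve or divisor. We use the following theorems of Siu
and Demailly; see \cite{Dem92} and \cite[Ch.\ III]{Dem}.

\begin{itemize}
\item[{\it i)}] The sets $\{\nu(T,\cdot)\geq\lambda\}$, $\lambda>0$, are
analytic. One has $T=R+\sum\nu(T,D)[D]$, where $R$ is closed and positive, and
the corresponding sets for $R$ have dimension at most one.
\item[{\it ii)}] There are closed positive currents
$T_k\in\gamma+\varepsilon_kh$, with $\varepsilon_k\to0$, that have analytic
singularities and satisfy
$\nu(T,\cdot)-\varepsilon_k\leq\nu(T_k,\cdot)\leq\nu(T,\cdot)$.
\item[{\it iii)}] For every curve, $\gamma\cdot Z\geq-K\nu(T,Z)\,h\cdot Z$,
where $K$ depends only on $(X,\omega)$.
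\item[{\it iv)}] If $T$ has analytic singularities in codimension at least
$p$, then $T^p$ is a well-defined closed positive current in $\gamma^p$, and
$\nu(T^p,x)\geq\nu(T,x)^p$. For $p=2$ one has $T^2\geq\nu(T,Z)^2[Z]$.
\end{itemize}

The volume function on $H^{1,1}(X,\IR)$ is continuous. It is positive exactly
on the big classes and equals $\gamma^3$ on K\"ahler classes \cite{Bou}. We
also need its derivative.

\begin{theorem}\label{diff}---
If $\gamma$ is big, then
$$\frac{d}{dt}\Big|_{t=0}\vol(\gamma+th)=3\,\sup_T\int_{X\setminus{\rm
Sing}(T)}T^2\wedge\omega,$$
where $T$ runs through the K\"ahler currents in $\gamma$ with analytic
singularities.
\end{theorem}

For projective $X$ this is due to Boucksom, Favre and Jonsson \cite{BFJ} and
Witt Nystr\"om \cite{WN}. The general case is in Tosatti's recent preprint
\cite{Tos}, which we need only for non-projective $X$.

\bigskip

Let $\IK=\IH$ or $\IO$, and let $J=\Herm_3(\IK)$. We write its elements as
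$\alpha=\sum\xi_ke_k+\sum f_k(x_k)$, with diagonal entries $\xi_k\in\IR$ and
off-diagonal entries $x_k\in\IK$, $k=1,2,3$. Then
$$\det\alpha=\xi_1\xi_2\xi_3-\sum\xi_k|x_k|^2+2\,\re(x_1x_2x_3).$$
The automorphism group of $J$ is compact and connected, and it preserves
$\det$. It diagonalizes every element, and it contains elements permuting the
$e_k$ arbitrarily \cite{FK}. Let $\Omega\subset J$ be the open convex cone of
positive definite elements.

\begin{definition}---
We say that $X$ is of type $\IK$ if there is a linear isomorphism $V\cong J$
under which $\alpha^3=6\det\alpha$.
\end{definition}

The factor $6$ can be changed by rescaling the isomorphism. On a threefold of
type $\IK$ the non-zero triple products of the generators are
\begin{equation}\label{table}
e_1e_2e_3=1,\quad e_kf_k(x)f_k(y)=-2\langle x,y\rangle,\quad
f_1(x)f_2(y)f_3(z)=2\,\re(xyz).
\end{equation}
Since $\det$ is a hyperbolic polynomial with cone $\Omega$, the product of any
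three elements of $\overline\Omega$ is non-negative \cite{Gar}. We put
$$\beta_1=e_2+e_3,\quad\beta_2=e_1+e_3,\quad\beta_3=e_1+e_2,$$
so that $\beta_k^3=0$ and $\beta_1\beta_2\beta_3=2$.

\section{The K\"ahler cone}

In this section $X$ is of type $\IK$. We first show that the cubic form
determines the K\"ahler cone.

\begin{lemma}\label{index}---
The cone $\overline\Omega$ contains the class of every divisor. It also
contains every class in $V$ that is represented by a closed positive current
with analytic singularities. All big classes in $V$ lie in $\Omega$.
\end{lemma}

\prf Let $\delta\in V$, and suppose that the quadratic form
$\alpha\mapsto\delta\alpha^2$ on $V$ has at most one positive eigenvalue. We
may assume $\delta=\sum\xi_ke_k$. On $f_k(\IK)$ the form is $-2\xi_k|x|^2$.
Hence all $\xi_k\geq0$, i.e.\ $\delta\in\overline\Omega$.

This applies to a divisor, by the Hodge index theorem on a resolution. Next,
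let $R$ be a closed positive current with analytic singularities in
codimension at least two. Its class is $\pi_*P$ for a nef class $P$ on a
K\"ahler modification $\pi:\tilde X\to X$. The Hodge index theorem applies
again, now to $P\cdot(\pi^*\alpha)^2$. Any closed positive current with
analytic singularities is the sum of such an $R$ and an effective
$\IR$-divisor. Finally, big classes contain such currents and form an open
set.\qed

\begin{proposition}\label{cone}---
Every class in $\Omega$ is a K\"ahler class. In particular, every divisor on
$X$ is nef.
\end{proposition}

\prf Let $\gamma\in\Omega$, and choose $\varepsilon>0$ with
$\gamma-\varepsilon h\in\Omega$. Suppose that $\gamma$ is big, and let
$T\in\gamma$ be a K\"ahler current with analytic singularities. Write
$T=[E]+R$, where $E$ is an effective $\IR$-divisor and $R$ is singular in
codimension at least two. The class $\delta$ of $R$ lies in $\overline\Omega$,
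so
$$\gamma^2h-\delta^2h=(\gamma+\delta)Eh\geq\varepsilon h^2E.$$
By {\it iv)} we obtain, for every curve $Z$,
\begin{equation}\label{gap}
\gamma^2h-\int_{X\setminus{\rm Sing}(T)}T^2\wedge\omega\ \geq\ \varepsilon
h^2E+\nu(R,Z)^2\,h\cdot Z .
\end{equation}
Moreover, $\nu(T,Z)\leq\nu(R,Z)+Kh^2E$. If $\gamma\cdot Z<0$, then {\it iii)}
therefore bounds the right hand side of (\ref{gap}) below by a positive number
independent of $T$. By Thm.\ \ref{diff}, the derivative of
$\vol(\gamma)-\gamma^3$ in the direction $h$ is thus non-positive. It is
negative if $\gamma$ is negative on some curve.

Now take $\gamma_0\in\partial\Omega$ and put $\gamma_t=\gamma_0+th$. Since
$\gamma_0$ is not big, $t_0=\inf\{t\mid\gamma_t\hbox{ is big}\}$ is
non-negative. The function $F(t)=\vol(\gamma_t)-\gamma_t^3$ is non-increasing
on $[t_0,\infty)$ and vanishes for large $t$. But
$F(t_0)=-\gamma_{t_0}^3\leq0$. Hence $F\equiv0$ and $t_0=0$. So $\gamma_t$ is
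non-negative on all curves for every $t>0$.

Every element of $\Omega$ is such a $\gamma_t$. As $\Omega$ is open and
contains $h$, its elements are in fact positive on all curves. They also
satisfy $\gamma^3>0$ and $\gamma^2D\geq\varepsilon^2h^2D>0$. By the theorem of
Demailly and P\u aun \cite{DP}, the K\"ahler cone is a connected component of
the set of classes that are positive on all subvarieties. It therefore
contains $\Omega$.\qed

\begin{proposition}\label{generic}---
The isomorphism $V\cong J$ can be chosen such that all closed positive
currents in the classes $\beta_1,\beta_2,\beta_3$ have vanishing Lelong
numbers.
\end{proposition}

\prf For a curve $Z$ and a divisor $D$, consider the real analytic functions
$g\mapsto g\beta_k\cdot Z$ and $g\mapsto(g\beta_k)^2D$ on ${\rm Aut}(J)$. If
one of them vanished identically, it would do so for all three values of $k$.
This is impossible: the class $u=\sum e_k$ is K\"ahler, and
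$\sum\beta_k\cdot Z=2u\cdot Z$ and $\sum\beta_k^2D=u^2D$. There are only
countably many such functions. After applying a very general automorphism we
may thus assume that each of the nef classes $\beta=\beta_k$ satisfies
$\beta\cdot Z>0$ and $\beta^2D>0$ for all $Z$ and $D$.

Let $T\in\beta$ be closed and positive. Then $\nu(T,D)\beta^2D\leq\beta^3=0$,
so $T$ has no divisorial part. The currents $T_k$ of {\it ii)} are therefore
singular in codimension at least two, and {\it iv)} gives
$$\nu(T_k,Z)^2\,\beta\cdot Z\leq(\beta+\varepsilon_kh)^2\beta\to0 .$$
Hence $\nu(T,Z)=0$ for all curves, and the $T_k$ have isolated singularities.
Now {\it iv)} gives $\nu(T_k,x)^3\leq(\beta+\varepsilon_kh)^3\to0$.\qed

\section{Choosing the K\"ahler form}

If $\Theta$ is a smooth real $(2,2)$-form with $dd^c\Theta=0$, then
$\Theta\cdot\alpha=\int\Theta\wedge S$ depends only on the class $\alpha$ of
the closed $(1,1)$-form $S$. We look for a K\"ahler form whose volume form is
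almost proportional to $\Theta\wedge S$. When $\Theta$ is the square of a
K\"ahler form, this is an inverse Hessian equation of the kind studied in
\cite{Chen,DaP}. Our $\Theta$ will not be closed, but an inequality is all we
need.

\begin{proposition}\label{adapted}---
Assume that every divisor on $X$ is nef. Let $\alpha$ be a K\"ahler class and
$\Theta$ a smooth strictly positive $(2,2)$-form with $dd^c\Theta=0$. Then for
every $c<c_0:=\alpha^3/(\Theta\cdot\alpha)$ there is a K\"ahler form
$S\in\alpha$ with $S^3\geq c\,\Theta\wedge S$.
\end{proposition}

The first half of the proof combines duality, as in Lamari's work \cite{Lam},
with the use of Yau's theorem and H\"older's inequality due to Chiose
\cite{Chi} and Popovici \cite{Pop} (see also \cite{HMWX}). The second half is
the gluing method of B\l ocki and Ko\l odziej \cite{BK}, in the form given to
it by G.\ Chen \cite{Chen}.

\bigskip

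\prf In this proof we take $\omega\in\alpha$. For $c>0$ let $\ks_c(x)$ be the
set of positive definite $(1,1)$-forms $S$ at $x$ with
$S^3\geq c\,\Theta\wedge S$. If $\lambda_1,\lambda_2,\lambda_3$ are the
eigenvalues of $S$ with respect to $\omega$, then $\Theta\wedge S/S^3$ is
comparable to $\sum_{i<j}(\lambda_i\lambda_j)^{-1}$. So $\ks_c(x)$ is closed.

The set $\ks_c(x)$ is also convex and stable under addition of semi-positive
forms. Indeed, $\Theta\wedge S/S^3$ is a sum of terms $S(v,\bar v)/\det S$. Up
to a constant, such a term is the inverse of the determinant of the form
$w\mapsto\min_tS(w+tv,\overline{w+tv})$ on $T_xX/\IC v$. This form is concave
and increasing in $S$, and $1/\det$ is convex and decreasing. Note finally
that for $c'<c$ one has $\ks_c(y)\subset\ks_{c'}(x)$ whenever $x$ and $y$ are
sufficiently close in a chart.

\medskip

{\it Step 1: a current.} Let $\kt$ be the compact convex set of closed
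positive currents in $\alpha$. Let $\overline\ks$ be the weak closure of the
set of continuous sections of $\ks_{c_0}$. We claim that these sets meet. If
not, there is a smooth real $(2,2)$-form $\Theta'$ with
$$\sup_{T\in\kt}\int\Theta'\wedge T<F:=\inf_{S\in\overline\ks}\int\Theta'\wedge
S .$$
Necessarily $\Theta'\geq0$. After adding a small multiple of $\omega^2$ we may
assume $\Theta'>0$. Rescaling $S$ shows that
$$f(x):=\inf_{S\in\ks_{c_0}(x)}\Theta'\wedge S=\inf_{S>0}\Big(\frac{c_0\,
\Theta\wedge S}{S^3}\Big)^{1/2}\Theta'\wedge S .$$
This is a continuous positive volume form. Patching local almost-minimizers
with a partition of unity gives $\int f=F$.

By Thm.\ \ref{CY} there is, for any $\varepsilon>0$, a K\"ahler form
$S\in\alpha$ with $S^3\geq(1-\varepsilon)\alpha^3f/F$. Then
$$(1-\varepsilon)\alpha^3f^3/F\leq c_0\,(\Theta\wedge S)(\Theta'\wedge S)^2 .$$
Take cube roots, integrate and apply H\"older's inequality. Since
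$c_0\,\Theta\cdot\alpha=\alpha^3$, the result is
$(1-\varepsilon)F^2\leq(\int\Theta'\wedge S)^2$. For small $\varepsilon$ this
contradicts $S\in\kt$.

So let $T\in\kt\cap\overline\ks$, and fix $0<c<c_0$. By convexity, the local
convolutions of $T$ at small scales are sections of $\ks_c$. They converge
almost everywhere to the absolutely continuous part $T_{ac}$. As $c$ was
arbitrary, $T_{ac}\in\ks_{c_0}$ almost everywhere.

The divisorial part of $T$ has a nef class. Fix $\varepsilon>0$, and replace
this part by a K\"ahler form in its class plus $\varepsilon\alpha$. After
adding $\varepsilon\omega$ we obtain a closed current
$$T_1=\theta+dd^c\varphi\geq T_{ac}+\varepsilon\omega,\qquad
\theta=(1+2\varepsilon)\omega,$$
for which all sets $\{\nu(T_1,\cdot)\geq\lambda\}$, $\lambda>0$, have
dimension at most one.

\medskip

{\it Step 2: a solution near a curve.} Let $Y\subset X$ be a closed analytic
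set of dimension at most one. We construct $w\in C^\infty(X)$ with
$\theta+dd^cw\in\ks_c$ near $Y$.

Let $\Sigma$ be the finite set of singular or isolated points of $Y$. Let
$w_1$ be a sum of cut-offs of $a\log(|z|^2+b^2)$, taken in coordinates centred
at the points of $\Sigma$. For small $a$ we have $\theta+dd^cw_1\geq\theta/2$
for all $b\leq1$. If $b$ is then small enough, $\theta+dd^cw_1\in\ks_{2c}$
near $\Sigma$.

Let $w_2$ be obtained by patching, with a partition of unity, the functions
$\sum|g_l|^2$, where the $g_l$ are local generators of the ideal of $Y$. At
the points of $Y$ the form $dd^cw_2$ is semi-positive, and on
$Y\setminus\Sigma$ it has rank two. Take $w=w_1+Aw_2$ with $A$ large. On $Y$
and away from $\Sigma$, the form $\theta+dd^cw\geq\theta/2$ has two large
eigenvalues. Hence it lies in $\ks_{2c}$ along all of $Y$, and in $\ks_c$ near
$Y$.

\medskip

{\it Step 3: gluing.} Cover $X$ by finitely many open sets $U_j$, each
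relatively compact in a coordinate ball on which $\theta=dd^cp_j$. Choose
smooth functions $\chi_j:X\to[-1,0]$, equal to $-1$ near $X\setminus U_j$,
such that the sets $\{\chi_j=0\}$ cover $X$. Fix $\delta>0$ with
$\delta\,dd^c\chi_j\geq-\varepsilon\omega/2$ for all $j$. Let $\rho_r$ be a
radial smoothing kernel supported in $r/2\leq|z|\leq r$, and put
$$\varphi_{j,r}=(p_j+\varphi)*\rho_r-p_j .$$
By convexity, $\theta+dd^c(\varphi_{j,r}+\delta\chi_j)\in\ks_c$ on $U_j$ for
all small $r$.

Let $m_j(x,r)$ be the supremum of $p_j+\varphi$ on the ball of radius $r$
around $x$ in the $j$-th chart. It is bounded above and continuous in $x$. It
is convex and increasing in $\log r$, and its slope decreases to $\nu(T_1,x)$
as $r\to0$. Harnack's inequality gives
\begin{equation}\label{harnack}
0\leq m_j(x,r)-p_j(x)-\varphi_{j,r}(x)\leq K\big(m_j(x,r)-m_j(x,r/4)\big).
\end{equation}
There is a constant $K_0$, depending only on the charts, such that the
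following holds for every $\lambda>0$ and all sufficiently small $r$.

\begin{itemize}
\item[(a)] If $x\in U_j\cap U_k$ and $\varphi_{j,r}(x)\geq\lambda\log r$, then
$|\varphi_{j,r}(x)-\varphi_{k,r}(x)|\leq K_0\lambda$.
\item[(b)] On a given compact set on which $\nu(T_1,\cdot)<\lambda/3$, one has
$\varphi_{j,r}\geq\frac\lambda2\log r$ for all $j$.
\end{itemize}

For (a), choose $L\geq1$ such that a small ball of radius $r$ in one chart
lies in the concentric ball of radius $Lr$ in any other. Both $m_j(x,Lr)$ and
$m_k(x,Lr)$ are at least $\lambda\log r-O(1)$. By convexity and the upper
bound, their slopes at radii up to $Lr$ are at most $2\lambda$. So
$m_j(x,r)-p_j(x)$ and $m_k(x,r)-p_k(x)$ differ by at most
$2\lambda\log L+O(r)$, and (a) follows from (\ref{harnack}). For (b), Dini's
argument shows that the slopes are uniformly less than $2\lambda/5$ at small
radii. Then use (\ref{harnack}) again.

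Choose $\lambda$ with $K_0\lambda<\delta/2$, and apply Step 2 to
$Y=\{\nu(T_1,\cdot)\geq\lambda/3\}$. Let $W_0\Subset W$ be open neighbourhoods
of $Y$ such that $\theta+dd^cw\in\ks_c$ on $W$. For small $r$ consider
$$\psi_j=\varphi_{j,r}+\delta\chi_j\ \hbox{ on }U_j,\qquad
\psi_0=w+\tfrac{2\lambda}3\log r\ \hbox{ on }W .$$
Near the boundary of its domain, each of these functions is dominated by
another one:

\begin{itemize}
\item On $W\setminus W_0$ one has $\psi_0\leq\psi_j-1$, by (b).
\item Suppose $\chi_j(x)=-1$ and $\varphi_{j,r}(x)\geq\lambda\log r$. By (a),
$\psi_j(x)\leq\psi_k(x)-\delta/2$ for any $k$ with $\chi_k(x)=0$.
\item Suppose $\varphi_{j,r}(x)<\lambda\log r$. Then $x\in W_0$ by (b), and
$\psi_j(x)\leq\psi_0(x)-1$.
\end{itemize}

A regularized maximum $\psi$ of these functions with small parameter
\cite[I.5.18]{Dem} is therefore smooth on $X$. At each point,
$\theta+dd^c\psi$ dominates a convex combination of the forms
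$\theta+dd^c\psi_i$, so it lies in $\ks_c$. Dividing by $1+2\varepsilon$ gives
a K\"ahler form in $\alpha$ that lies in $\ks_{c/(1+2\varepsilon)^2}$. As
$c<c_0$ and $\varepsilon>0$ were arbitrary, this proves the assertion.\qed

\section{Bounded representatives}

We identify real $(1,1)$-forms on $\IC^3$ with hermitian matrices.

\begin{definition}---
Let $\kb_x$ be the convex cone of tuples $(C;T_1,\dots,T_4)$ of real
$(1,1)$-forms at $x$ that is generated by the tuples
$$(g^*g;\,g^*B_1g,\dots,g^*B_4g).$$
Here $g:T_xX\to\IC^3$ is any complex linear map, and the $B_a$ are traceless
hermitian matrices with $\sum\tr(B_a^2)\leq8$. A $\kb$-valued current is a
weak limit of smooth sections of $\kb$.
\end{definition}

The generators with $\tr\,C=1$ form a compact set, so $\kb_x$ is closed. Its
elements satisfy $C\geq0$ and $\pm T_a\leq3C$. It contains $(C;0,\dots,0)$ for
all $C\geq0$, and it is stable under pull-back by complex linear maps.

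\begin{proposition}\label{bounded}---
Assume that every divisor on $X$ is nef. Let $\beta\ne0$ and
$\gamma_1,\dots,\gamma_4$ be real $(1,1)$-classes. Suppose that $\beta$ is a
limit of K\"ahler classes $\alpha$ with
$$\alpha^2\gamma_a=0\quad(a=1,\dots,4),\qquad
-\sum\alpha\gamma_a^2\leq\tfrac43\alpha^3 .$$
Then there is a closed $\kb$-valued current $(C;T_1,\dots,T_4)$ with
$C\in\beta$ and $T_a\in\gamma_a$.
\end{proposition}

\prf Let $\ka$ be the closed affine space of tuples of closed real
$(1,1)$-currents in the given classes. Let $\kc$ be the compact convex set of
$\kb$-valued currents with $\int C\wedge\omega^2=\beta h^2$. If these sets are
disjoint, they are strictly separated by a functional
$$\ell=\int\Theta_0\wedge C+\sum\int\Theta_a\wedge T_a$$
with smooth real $(2,2)$-forms $\Theta_0,\dots,\Theta_4$. It is constant on
$\ka$, so these forms are $dd^c$-closed. After adding a multiple of $\omega^2$
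to $\Theta_0$, we may assume that $\ell<0$ on $\ka$ and $\ell>0$ on $\kc$.
Testing with Dirac masses shows that
\begin{equation}\label{dual}
\Theta_0\wedge C+\sum\Theta_a\wedge T_a>0\quad\hbox{on }\kb_x\setminus\{0\}
\end{equation}
for all $x$. In particular, $\Theta_0$ is strictly positive.

Let $\alpha$ be as in the statement, and let
$0<c<\alpha^3/(\Theta_0\cdot\alpha)$. By Prop.\ \ref{adapted} there is a
K\"ahler form $S\in\alpha$ with $S^3\geq c\,\Theta_0\wedge S$. Let $H_a$ be
the $S$-harmonic representative of $\gamma_a$. Its trace is constant, hence
zero. If $B_a$ is its matrix in an $S$-unitary frame, then
$6H_a^2\wedge S=-\tr(B_a^2)S^3$. Thus $\rho=\frac18\sum\tr(B_a^2)$ satisfies
$$\int\rho\,S^3=-\tfrac34\sum\alpha\gamma_a^2\leq\alpha^3 .$$
At each point $(\sqrt\rho\,S;H_1,\dots,H_4)$ lies in $\kb$. So (\ref{dual})
and the Cauchy--Schwarz inequality give
$$-\sum\Theta_a\cdot\gamma_a\leq\int\sqrt\rho\;\Theta_0\wedge S\leq
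\frac1c\int\sqrt\rho\;S^3\leq\frac{\alpha^3}c .$$
Let $c$ tend to $\alpha^3/(\Theta_0\cdot\alpha)$, and then let $\alpha$ tend
to $\beta$. We find $\Theta_0\cdot\beta+\sum\Theta_a\cdot\gamma_a\geq0$. This
contradicts $\ell<0$ on $\ka$.\qed

\bigskip

In order to multiply these currents we have to smooth them, and the smoothing
must be linear to respect $\kb$. We use de Rham's averaging over
diffeomorphisms. As in \cite{Dem92}, the error is governed by Lelong numbers.

\begin{lemma}\label{smooth}---
Let $(C;T_a)$ be a closed $\kb$-valued current such that all Lelong numbers of
$C$ vanish, and let $\eta>0$. Then there are smooth closed real two-forms
$C^\circ,T_a^\circ$ in the de Rham classes of $C,T_a$, and a smooth section
$(C^\sharp;T_a^\sharp)$ of $\kb$, with the following property. The forms
$C^\circ-C^\sharp$ and $T_a^\circ-T_a^\sharp$ have pointwise norm at most
$\eta$ in the hermitian metric $\omega+C^\sharp$.
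\end{lemma}

\prf Choose smooth real vector fields $v_1,\dots,v_N$ that span every tangent
space. Let $g_s$ be the time one flow of $\sum s_iv_i$. Write
$dg_s=A_s+A_s'$, with $A_s$ complex linear and $A_s'$ antilinear. Then
$|A_s'|\leq K|s|$. Let $\sigma$ be a fixed smooth probability measure on the
unit ball of $\IR^N$, rescaled to the ball $|s|\leq\delta$. For a smooth
$(1,1)$-form $T$ put
$$T^\circ=\int g_s^*T\,d\sigma(s),\qquad T^\sharp=\int A_s^*T\,d\sigma(s).$$
For small $\delta$ the maps $s\mapsto g_s(x)$ are submersions. So both
operators have smooth kernels, which are bounded by $K\delta^{-6}$ and
supported within distance $K\delta$ of the diagonal. They extend continuously
to currents. The first preserves closedness and cohomology classes, and the
second preserves $\kb$.

Let $\lambda$ be the supremum over $x$ of $\delta^{-4}$ times the mass of $C$
in the ball of radius $K\delta$ around $x$. Since the Lelong numbers vanish,
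Dini's theorem shows that $\lambda\to0$ as $\delta\to0$.

Let $T$ be one of $C,T_1,\dots,T_4$, and suppose first that the tuple is
smooth. Then $|T(v,w)|\leq3|v|_C|w|_C$, and
$$(T^\circ-T^\sharp)(v,w)=\int\big(T(A_sv,A_s'w)+T(A_s'v,A_sw)+
T(A_s'v,A_s'w)\big)\,d\sigma .$$
Moreover, $\int|A_sv|_C^2\,d\sigma=|v|^2_{C^\sharp}$ and
$\int|A_s'v|_C^2\,d\sigma\leq K\lambda|v|_\omega^2$. The Cauchy--Schwarz
inequality now gives
$$|(T^\circ-T^\sharp)(v,w)|\leq K(\sqrt\lambda+\lambda)\,
|v|_{\omega+C^\sharp}|w|_{\omega+C^\sharp}.$$
This estimate passes to weak limits. It remains to take $\delta$ small.\qed

\section{Forms of rank two}

This section is linear algebra at a single point. Let $q_1,\dots,q_4$ be the
quaternions $1,i,j,k$, and put $\tau_{abc}=\re(q_aq_bq_c)$. The next estimate
bounds an operator on $\IC^2\otimes\IC^2\otimes\IC^2$ of the kind that appears
in Mermin's version of Bell's inequality \cite{Mer}.

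\begin{proposition}\label{bell}---
Let $(C;T_a)$, $(C';T_a')$ and $(C'';T_a'')$ be elements of $\kb_x$, and
suppose that $C$, $C'$, $C''$ have rank at most two. Then
$$\sum_{a,b,c}\tau_{abc}\,T_a\wedge T_b'\wedge T_c''\leq\tfrac{31}2\,C\wedge
C'\wedge C''.$$
\end{proposition}

\prf Each tuple is a sum of generators whose maps $g$ have rank at most two.
Both sides are trilinear, so we may assume that the tuples are themselves
generators. Let them be given by $(g,B_a)$, $(g',B_a')$ and $(g'',B_a'')$.

Let $\epsilon\in(T_xX)^{\otimes3}$ be a non-zero alternating tensor, and put
$\psi=(g\otimes g'\otimes g'')\epsilon$. Up to one common positive factor,
$$C\wedge C'\wedge C''=|\psi|^2,\qquad T_a\wedge T_b'\wedge T_c''=
\langle\psi,(B_a\otimes B_b'\otimes B_c'')\psi\rangle .$$
Choose planes $E,E',E''\subset\IC^3$ containing the images of $g,g',g''$. Let
$2P_a$, $2Q_b$, $2R_c$ be the compressions of $B_a$, $B_b'$, $B_c''$ to these
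planes. As $\psi\in E\otimes E'\otimes E''$, it suffices to show that
\begin{equation}\label{norm}
\Big\|\sum\tau_{abc}\,P_a\otimes Q_b\otimes R_c\Big\|\leq\tfrac{31}{16}.
\end{equation}

Let $\sigma_0=1$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.
In $\IH\otimes_\IR M_2(\IC)$ write
$\sum q_a\otimes P_a=\sum u_\mu\otimes\sigma_\mu$, and put
$s=|u_1|^2+|u_2|^2+|u_3|^2$. Since $B_a$ is traceless,
$\tr(B_a^2)\geq4\,\tr(P_a^2)+4(\tr P_a)^2$. Summing over $a$ gives
$3|u_0|^2+s\leq1$. Hence $A=\sum P_a^2$ satisfies
$$\|A\|\leq(|u_0|+\sqrt s)^2\leq\min\big(\tfrac43,\ 2-\tfrac45s\big),$$
where the second bound comes from
$(|u_0|+\sqrt s)^2\leq6|u_0|^2+\frac65s$. It follows that
\begin{equation}\label{145}
\|A\|^2+\tfrac43s^2\leq\tfrac{14}5 .
\end{equation}
Indeed, for $s\leq\frac56$ the left hand side is at most $\frac{73}{27}$. On
$[\frac56,1]$ it is bounded by a convex function whose values at the end
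points are $\frac{73}{27}$ and $\frac{208}{75}$. The same estimates hold for
the quantities $A',s'$ and $A'',s''$ attached to the $Q_b$ and the $R_c$.

Put $M_c=\sum_{a,b}\tau_{abc}P_a\otimes Q_b$. We have
$\sum_c\tau_{abc}\tau_{a'b'c}=\re(\bar q_{a'}q_a\cdot q_b\bar q_{b'})$ and
$$\sum_{a,a'}\bar q_{a'}q_a\otimes P_aP_{a'}=\sum_{\mu,\nu}\bar u_\nu
u_\mu\otimes\sigma_\mu\sigma_\nu=1\otimes A+2\sqrt{-1}\sum_{l=1}^3p_l\otimes
\sigma_l .$$
Here $p_l={\rm Im}(\bar u_nu_m)$, where $(l,m,n)$ is a cyclic permutation of
$(1,2,3)$. In particular, $\sum|p_l|^2\leq s^2/3$. There is an analogous
formula for $\sum q_b\bar q_{b'}\otimes Q_bQ_{b'}$, with imaginary quaternions
$p_l'$. Multiplying the two and taking the quaternionic real part yields
$$\sum_cM_c^2=A\otimes A'+4\sum_{l,m}\langle p_l,p_m'\rangle\,
\sigma_l\otimes\sigma_m .$$
Expand the scalar product in the basis $i,j,k$, and use that
$\|\sum x_l\sigma_l\|=|x|$ for $x\in\IR^3$. The last term then has norm at
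most $\frac43ss'$. By (\ref{145}) and the Cauchy--Schwarz inequality,
$\|\sum M_c^2\|\leq\frac{14}5$. Finally,
$$\Big\|\sum_cM_c\otimes R_c\Big\|^2\leq\Big\|\sum_cM_c^2\Big\|\cdot\|A''\|
\leq\tfrac{56}{15}<\big(\tfrac{31}{16}\big)^2,$$
which is (\ref{norm}).\qed

\begin{corollary}\label{bell2}---
For every $\kappa>0$ there is a number $L$ with the following property. For
any three elements of $\kb_x$ and any positive definite $G\geq C+C'+C''$,
$$\sum\tau_{abc}\,T_a\wedge T_b'\wedge T_c''\leq\tfrac{31}2\,C\wedge C'\wedge
C''+\kappa G^3+L\,(C^3+C'^3+C''^3).$$
\end{corollary}

\prf In a $G$-unitary frame the triples in question form a fixed compact set.
On this set $C^3+C'^3+C''^3$ is non-negative, and Prop.\ \ref{bell} applies
wherever it vanishes.\qed

\section{Quaternions and octonions}

We can now put the pieces together.

\begin{theorem}\label{main}---
Let $X$ be a compact K\"ahler threefold. Let $V=H^{1,1}(X,\IR)$, or let $X$ be
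projective and $V=\NS(X)_\IR$. Then the intersection form on $V$ is not
isomorphic to the determinant on $\Herm_3(\IH)$ or on $\Herm_3(\IO)$.
\end{theorem}

\prf Suppose that $X$ is of type $\IK$. Choose the isomorphism $V\cong J$ as
in Prop.\ \ref{generic}, and regard the $q_a$ as elements of $\IH\subset\IK$.
By Prop.\ \ref{cone} all divisors are nef, and
$\alpha=\beta_k+\varepsilon e_k$ is a K\"ahler class for $\varepsilon>0$. From
(\ref{table}) we read off
$$\alpha^3=6\varepsilon,\qquad\alpha^2f_k(q_a)=0,\qquad
-\sum_a\alpha f_k(q_a)^2=8\varepsilon .$$
So Prop.\ \ref{bounded} provides, for $k=1,2,3$, a closed $\kb$-valued current
$(C_k;T_{k,a})$ with $C_k\in\beta_k$ and $T_{k,a}\in f_k(q_a)$. The Lelong
numbers of $C_k$ vanish. Apply Lemma \ref{smooth} to the three currents with a
small $\eta$, and put $G=\omega+\sum C_k^\sharp$.

All the forms $C_k^\sharp$ and $T_{k,a}^\sharp$ are bounded in the metric $G$.
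So a product of three of them differs from the product of the corresponding
closed forms by at most $K\eta\,G^3$. In the same way,
$(\omega+\sum C_k^\circ)^3=(1+O(\eta))G^3$. Hence $\int G^3$ converges to
$(h+\sum\beta_k)^3$ as $\eta\to0$, and the integrals of the triple products
converge to the intersection numbers.

Integrate the inequality of Cor.\ \ref{bell2}, and let $\eta\to0$. Since
$\beta_k^3=0$, the term involving $L$ disappears. Now let $\kappa\to0$. This
leaves
$$\sum\tau_{abc}\,f_1(q_a)f_2(q_b)f_3(q_c)\leq\tfrac{31}2\,
\beta_1\beta_2\beta_3=31 .$$
By (\ref{table}), the left hand side is $2\sum\tau_{abc}^2=32$. This is a
contradiction.\qed

\section{Lie algebras of type $E_7$}

Let $W$ be one of the spaces $H^2(X,\IC)$, $H^{1,1}(X)$ or, for projective
$X$, $\NS(X)_\IC$. Each class in $W$ with the hard Lefschetz property defines
an ${\mathfrak{sl}}_2$-triple acting on $H^*(X,\IC)$. These triples generate a
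semisimple Lie algebra, called the total, K\"ahler or N\'eron--Severi Lie
algebra of $X$, respectively \cite[\S1]{LL}. By Cartan's cubic we mean the
determinant on $\Herm_3(\IO)\otimes\IC$. Both cases of Thm.\ \ref{main} enter
the following result.

\begin{corollary}\label{E7}---
Let $X$ be a compact K\"ahler threefold. The intersection form on $W$ is not
isomorphic to Cartan's cubic, and none of the three Lie algebras of $X$ is
simple of type $E_7$. In particular, a closed six-manifold whose cup form on
$H^2(X,\IC)$ is Cartan's cubic has no K\"ahler structure.
\end{corollary}

\prf Suppose that $N(\alpha)=\alpha^3/h^3$ is Cartan's cubic on $W$. The group
$E_6$ is transitive on $\{N=1\}$, so we may assume that $h$ is the unit. The
Jordan product is determined by $N$ and $h$ through real formulas
\cite[II.4]{McC}. It is therefore defined on the real points of $W$, and
linear maps preserving $N$ and $h$ are Jordan automorphisms. The trace form is
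minus the Hessian of $\log N$ at $h$. By the Hodge index theorem it is
positive definite on the real $(1,1)$-classes.

If $W\subset H^{1,1}(X)$, the real points of $W$ thus form a Euclidean Jordan
algebra. By the classification \cite{FK} it is $\Herm_3(\IO)$, which
contradicts Thm.\ \ref{main}.

Otherwise $W=H^2(X,\IC)$ and $h^{2,0}\ne0$. Let $z\in\IC^*$ act on $H^{2,0}$,
$H^{1,1}$, $H^{0,2}$ by $z$, $1$, $z^{-1}$. This action preserves $N$ and $h$.
So it is a non-trivial cocharacter of $F_4$ whose weights on $W$ are
$0,\pm1$. The non-zero weights of $F_4$ on $W$ are the short roots, and the
highest short root has coefficients $1,2,3,2$. Hence there is only one such
cocharacter up to conjugacy. One of them comes from the action of ${\rm SL}_2$
on $\IO\otimes\IC$ that fixes $\IH\otimes\IC$ and acts on its orthogonal
complement by two copies of the standard representation. Its fixed algebra is
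$\Herm_3(\IH)\otimes\IC$. Thus $H^{1,1}(X,\IR)$ is the Euclidean real form
$\Herm_3(\IH)$, with determinant $N$. Again this contradicts Thm.\ \ref{main}.

It remains to see that a Lie algebra $\fg$ of type $E_7$ forces Cartan's
cubic. The subalgebra generated by $W$ is
$A=H^0\oplus W\oplus hW\oplus H^6$. In the N\'eron--Severi case this uses the
Lefschetz theorem on $(1,1)$-classes. All the ${\mathfrak{sl}}_2$-triples
preserve $A$. It is an irreducible $\fg$-module, because it is generated by
its one-dimensional part of lowest degree.

Choose simple roots such that the grading operator $H\in\fg$ is dominant. As
$H$ lies in an ${\mathfrak{sl}}_2$-triple and $\fg$ is evenly graded, we have
$H=2\sum_{j\in I}\varpi_j^\vee$ for some set $I$ of nodes. The line $H^6$ is
stable under $\fg_0$, and $H$ acts on it by $3$. So the highest weight of $A$
is of the form $\sum_{i\in I}n_i\varpi_i$, and
$$\sum_{i,j\in I}n_i\langle\varpi_i,\varpi_j^\vee\rangle=\tfrac32 .$$
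All entries of the inverse Cartan matrix of $E_7$ are positive. Its diagonal
entries are at least $\frac32$, with equality only for the minuscule weight
$\varpi_7$. Hence $I=\{7\}$ and $\dim A=56$. Then $W=\fg_2$ is a
$27$-dimensional irreducible representation of $[\fg_0,\fg_0]=E_6$. The
intersection form is a non-zero invariant cubic on it, so it is Cartan's
cubic.\qed

\section{Examples and higher dimensions}

Thm.\ \ref{main} completes the list of Euclidean Jordan algebras of rank three
whose norm is the intersection form on $\NS(X)_\IR$ of a smooth complex
projective threefold. By the first two examples below, all of them occur
except $\Herm_3(\IH)$ and $\Herm_3(\IO)$.

\begin{examples}---
{\it i)} The reducible algebras are the sums of $\IR$ and an algebra of rank
two, whose norm is a Lorentzian quadratic form. They are realized by
$\IP^1\times Y$, where $Y$ is a surface of Picard number at least two.

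{\it ii)} Let $E$ be a complex elliptic curve. Then $\NS(E^3)_\IR$ is
$\Herm_3(\IC)$ if $E$ has complex multiplication, and $\Herm_3(\IR)$
otherwise. The intersection form is six times the determinant.

{\it iii)} If $E$ is a supersingular elliptic curve in characteristic $p$,
then $\NS(E^3)_\IR=\Herm_3(\IH)$, with the same formula for the intersection
form. So the quaternionic case of Thm.\ \ref{main} fails in every positive
characteristic.
\end{examples}

Over $\IC$ the algebra $\Herm_3(\IH)$ does appear on abelian varieties of
higher dimension, where the top intersection form is a power of the
determinant. The corresponding problem for the octonions is not settled here.

\bigskip

{\bf Question.} --- Let $k\geq2$. Is there a projective manifold of dimension
$3k$ whose N\'eron--Severi space is $\Herm_3(\IO)$, with top intersection form
a multiple of $\det^k$?

\bigskip

Our argument uses $k=1$ in an essential way. For larger $k$ the Hodge index
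theorem no longer gives Lemma \ref{index} directly, and the constants in
Prop.\ \ref{bounded} and Prop.\ \ref{bell} depend on the dimension.

\end{document}
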